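\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.9cm]{geometry}
\usepackage{parskip}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\GW}{\operatorname{GW}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\Bez}{\text{B\'ez}}
\newcommand{\gw}[1]{\left\langle#1\right\rangle}

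\begin{document}
\title[The B\'ezoutian computes the $\A^1$-degree]{An elementary proof that the B\'ezoutian computes the $\A^1$-degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brazelton, McKean, and Pauli that the coefficient matrix of the B\'ezoutian represents the local and global $\A^1$-degrees of a polynomial map. Both invariants are additive and homotopy invariant. One explicit perturbation, followed by the Euclidean algorithm, then reduces their comparison to the case of a diagonal linear map. The proof does not rely on Hermitian $K$-theory, transfers, Scheja--Storch duality, or transversality. It works over every field, including those of characteristic~2.
\end{abstract}
\maketitle

\section{Introduction}
Morel's $\A^1$-degree~\cite{Morel} attaches to an isolated zero of a polynomial map a class in the Grothendieck--Witt ring $\GW(k)$. The definition is homotopy theoretic, but Brazelton--McKean--Pauli~\cite{BMP} showed that the class can be read off from a determinant of divided differences. Their proof rests on a comparison theorem of Bachmann--Wickelgren~\cite{BW} in Hermitian $K$-theory and on the duality theory of Scheja--Storch~\cite{SS}. In this paper, we derive the formula directly from the definitions of its two sides.

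Let $k$ be a field and let $f=(f_1,\ldots,f_n):\A^n_k\to\A^n_k$ be a morphism. In two sets of variables $X$ and $Y$, form the polynomials
\[
\Delta_{ij}:=\frac{f_i(Y_1,\ldots,Y_{j-1},X_j,\ldots,X_n)-f_i(Y_1,\ldots,Y_j,X_{j+1},\ldots,X_n)}{X_j-Y_j}.
\]
Write $Q=k[x_1,\ldots,x_n]/(f_1,\ldots,f_n)$.

\begin{definition}\label{def:bez}
Let $A$ be a direct factor of the ring $Q$ with a finite $k$-basis $a_1,\ldots,a_m$. The \textit{B\'ezoutian} $\Bez(f)\in A\otimes_kA$ is the image of $\det(\Delta_{ij})$ under $X_j\mapsto x_j\otimes1$ and $Y_j\mapsto1\otimes x_j$. The \textit{B\'ezoutian matrix} $(B_{ij})$ is defined by
\[
\Bez(f)=\sum_{i,j}B_{ij}\,a_i\otimes a_j.
\]
This matrix is symmetric and invertible (Proposition~\ref{prop:nondeg}). Its class in $\GW(k)$ is denoted by $\beta_{f,\mathfrak m}$ when $A=Q_{\mathfrak m}$ is the local ring of an isolated zero, and by $\beta_f$ when $A=Q$.
\end{definition}

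For $\Char k\neq2$, the following is \cite[Theorem~1.2]{BMP}.

\begin{theorem}\label{thm:main}
Let $k$ be any field. If a closed point $\mathfrak m$ is an isolated zero of $f:\A^n_k\to\A^n_k$, then $\deg^{\A^1}_{\mathfrak m}(f)=\beta_{f,\mathfrak m}$ in $\GW(k)$. If every zero of $f$ is isolated, then $\deg^{\A^1}(f)=\beta_f$.
\end{theorem}

The idea is as follows. The difference $\delta$ of the two sides is additive and homotopy invariant, and it vanishes at simple rational zeros. The Euclidean algorithm, applied to one coordinate at a time, shows that $\delta$ vanishes at every reduced zero. Given an arbitrary isolated zero, we add terms to $f$ that do not affect $\delta$ there, so that the new map has leading terms $x_1^d,\ldots,x_n^d$ and all of its other zeros are reduced. A straight line joins this map to one with only simple rational zeros. Its values of $\delta$ therefore sum to zero, and the one unknown value must vanish.

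\begin{remark}
From motivic homotopy theory, we use only what is needed to define the degree, together with Nisnevich excision. From the theory of bilinear forms, we use Harder's theorem and the Witt decomposition. The rest is basic commutative algebra. In particular, no special case of Theorem~\ref{thm:main} is assumed.
\end{remark}

\subsection{Outline}
Section~\ref{sec:notation} lists four axioms for a degree function. We check them for the B\'ezoutian in Section~\ref{sec:bez} and for the $\A^1$-degree in Section~\ref{sec:degree}. In Section~\ref{sec:rules}, we show that the axioms determine the degree at reduced zeros over infinite fields. Section~\ref{sec:proof} reduces the general case to this one, and Section~\ref{sec:example} works through an inseparable zero in characteristic~2.

\subsection{Background}
The global formula in one variable is due to Cazanave~\cite{Cazanave}. Kass--Wickelgren~\cite{KW} identified the local degree at a rational zero with the Eisenbud--Khimshiashvili--Levine form. They modify $f$ so that its other zeros are \'etale, evaluate those zeros using Hoyois's work on traces~\cite{Hoyois}, and subtract them from a global sum that is controlled by Harder's theorem. Our subtraction argument and our use of Harder's theorem follow theirs. Zeros with separable residue field were treated in~\cite{BBMMO}, and arbitrary zeros in characteristic not~2 in~\cite{BW,BMP}.

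A second line of work concerns Voevodsky's framed correspondences. Neshitov~\cite{Neshitov} in characteristic zero, and Druzhinin--Kylling~\cite{DK} over perfect fields, move a framed correspondence first to one with \'etale support and then to one with rational support. The closest work to ours is the recent paper of Ormsby~\cite{Ormsby}. Over an infinite perfect field of characteristic not~2, he shows that the Scheja--Storch form induces an isomorphism from $\pi_0$ of the motivic sphere spectrum to $\GW(k)$. For such fields, Theorem~\ref{thm:main} can be extracted from his argument. The plan of reducing to rational points by framed homotopies belongs to these authors. Imposing the leading terms $x_i^d$ by adding elements of the square of the ideal is Ormsby's ``re-topping''~\cite[\S4.1]{Ormsby}. Lemma~\ref{lem:rows} and Corollary~\ref{cor:unit} are forms of \cite[\S2]{Neshitov} and \cite[\S2.2]{Ormsby}. Lowering the degree of a point on a line by division with remainder is a classical device; see~\cite{BassTate} and, in this setting,~\cite{Cazanave,Neshitov}.

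Our proof is simpler than the one obtained from these sources in three places.
\begin{enumerate}
\item There is no transversality step. We only ask that the extra zeros be reduced, rather than \'etale. When the perturbation has indeterminate coefficients, this follows by solving linear equations. No Jacobian or dimension count appears, and finite fields need no separate treatment.
\item Reduced zeros are handled inside the given $\A^n$, whatever their residue field. We need no primitive element, trace form, stabilization, or comparison of embeddings.
\item Our choice of leading terms does not change the B\'ezoutian. Its nondegeneracy, over $k[t]$ as well as over $k$, then comes from a unitriangular matrix. This replaces both Scheja--Storch duality and the flatness argument needed to apply it in families.
\end{enumerate}

\section{Notation and conventions}\label{sec:notation}
Fix $n\geq1$ and write $x=(x_1,\ldots,x_n)$. The letter $R$ denotes a field $k$ or the polynomial ring $k[t]$. We regard $f\in R[x]^n$ as a column vector, and write $(f)$ for the ideal generated by its entries and $V(f)\subseteq\A^n_R$ for its zero scheme. The ring $\GW(k)$ is the Grothendieck ring of nondegenerate symmetric bilinear forms. As a group, it is generated by the rank one forms $\gw{a}$.

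\begin{definition}
A \textit{framed scheme} over $R$ is a pair $(f,Z)$, where $f\in R[x]^n$ and $Z$ is an open and closed subscheme of $V(f)$ that is finite over $R$.
\end{definition}

A finitely generated ideal equals its square if and only if it is generated by an idempotent. Hence, if $Z\subseteq\A^n_R$ is a closed subscheme that is finite over $R$ and has ideal $I$, then $(f,Z)$ is a framed scheme if and only if
\begin{equation}\label{eq:framed}
I=(f)+I^2.
\end{equation}
The two cases of Theorem~\ref{thm:main} concern the framed schemes $(f,\Spec Q_{\mathfrak m})$ and $(f,\Spec Q)$.

\begin{definition}\label{def:axioms}
A \textit{degree function} $D$ assigns a class $D(f,Z)\in\GW(k)$ to each framed scheme over each field $k$, subject to the following axioms.
\begin{enumerate}
\item \textit{Additivity.} $D(f,Z_1\sqcup Z_2)=D(f,Z_1)+D(f,Z_2)$. In particular, $D(f,\varnothing)=0$.
\item \textit{Homotopy invariance.} $D$ takes the same value on the fibers at $t=0$ and $t=1$ of any framed scheme over $k[t]$.
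\item \textit{Normalization.} $D\big((ax_1,x_2,\ldots,x_n),\{0\}\big)=\gw{a}$ for $a\in k^\times$.
\item \textit{Base change.} For a field extension $K/k$, the class $D(f,Z_K)$ is the image of $D(f,Z)$ in $\GW(K)$.
\end{enumerate}
\end{definition}

We need two classical facts about forms, both valid in every characteristic.

\begin{theorem}[Harder; see {\cite[Lemma~30]{KW}}]\label{thm:harder}
If $B\in\GL_m(k[t])$ is symmetric, then $B(0)$ and $B(1)$ have the same class in $\GW(k)$.
\end{theorem}

\begin{lemma}\label{lem:injective}
If $K=k(T_1,\ldots,T_N)$ is a rational function field, then $\GW(k)\to\GW(K)$ is injective.
\end{lemma}
\begin{proof}
An element of $\GW$ is determined by its rank and its Witt class, and each Witt class has a unique anisotropic representative~\cite[\S\S1--2]{EKM}. So it suffices to show that an anisotropic form $b$ stays anisotropic over $k(T)$. If $v$ is a vector of polynomials in $T$ with leading coefficient $v_e\neq0$, then $b(v,v)$ has leading coefficient $b(v_e,v_e)\neq0$.
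\end{proof}

\section{B\'ezoutians}\label{sec:bez}
Let $(f,Z)$ be a framed scheme over $R$, with ideal $I$ and coordinate ring $A=R[x]/I$. Define $\Bez(f)\in A\otimes_RA$ as in Definition~\ref{def:bez}. We will show that it gives a nondegenerate symmetric form by comparing $f$ with a map of the following kind.

\begin{definition}
We call $g\in R[x]^n$ \textit{monic of degree} $d\geq1$ if each $g_i-x_i^d$ has total degree less than $d$ in $x$.
\end{definition}

For such a $g$, division by the $g_i$ rewrites any polynomial, without raising its degree, as a combination of the monomials $x^\alpha$ with $0\leq\alpha_i<d$. These monomials form an $R$-basis of $R[x]/(g)$. Indeed, the $g_i$ have pairwise coprime leading monomials, so they form a Gr\"obner basis over the fraction field of $R$. In particular, $(g,V(g))$ is a framed scheme.

\begin{lemma}\label{lem:monic}
For every sufficiently large $d$, there is a monic $g$ of degree $d$ such that $g\equiv f\bmod I^2$ and $\Bez(g)=\Bez(f)$ in $A\otimes_RA$.
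\end{lemma}
\begin{proof}
As $A$ is finite over $R$, the ideal $I$ contains a monic polynomial $p_i\in R[x_i]$ for each $i$. Put $q_i=x_i^{d-2\deg p_i}p_i$ and $g_i=f_i+p_iq_i$. For large $d$, the map $g$ is monic of degree $d$ and congruent to $f$ modulo $I^2$. Passing from $f$ to $g$ changes only the diagonal entries $\Delta_{ii}$, to which it adds
\[
p_i(X_i)\,\frac{q_i(X_i)-q_i(Y_i)}{X_i-Y_i}+q_i(Y_i)\,\frac{p_i(X_i)-p_i(Y_i)}{X_i-Y_i}.
\]
This is zero in $A\otimes_RA$ because $p_i,q_i\in I$.
\end{proof}

The next result is due to Scheja--Storch~\cite[\S3]{SS}, as is the identity~\eqref{eq:balanced} in its proof. For the role of pure power leading terms in residue computations, compare~\cite{CDS}.

\begin{proposition}\label{prop:nondeg}
The $R$-module $A$ is free, and the B\'ezoutian matrix in any basis is symmetric and invertible over $R$. If $A=A_1\times A_2$, then in an adapted basis this matrix is the block sum of the B\'ezoutian matrices of $A_1$ and $A_2$.
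\end{proposition}
\begin{proof}
The sum $\sum_j\Delta_{ij}(X_j-Y_j)$ telescopes to $f_i(X)-f_i(Y)$, which is zero in $A\otimes A$. Multiplying by the adjugate of $(\Delta_{ij})$ shows that each $X_j-Y_j$ annihilates $\Bez(f)$. Thus
\begin{equation}\label{eq:balanced}
(a\otimes1)\,\Bez(f)=(1\otimes a)\,\Bez(f)\qquad\text{for all }a\in A.
\end{equation}
In particular, $e\otimes(1-e)$ annihilates $\Bez(f)$ for every idempotent $e$. So if $A=A_1\times A_2$, then $\Bez(f)$ has no component in $A_1\otimes A_2$ or $A_2\otimes A_1$. This gives the block decomposition.

For invertibility, suppose first that $f$ is monic of degree $d$ and $A=R[x]/(f)$. Write $\alpha^*=(d-1,\ldots,d-1)-\alpha$. The part of $\det(\Delta_{ij})$ of top degree $n(d-1)$ is
\[
\prod_{i=1}^n\frac{X_i^d-Y_i^d}{X_i-Y_i}=\sum_{0\leq\alpha_i<d}X^\alpha Y^{\alpha^*}.
\]
The other terms have lower degree, and still do after being rewritten in the monomial basis. Hence the coefficient of $x^\alpha\otimes x^{\gamma^*}$ in $\Bez(f)$ is $1$ if $\alpha=\gamma$, and otherwise vanishes unless $|\alpha|<|\gamma|$. Up to a reordering of its rows and columns, the B\'ezoutian matrix is therefore unitriangular.

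In general, take $g$ as in Lemma~\ref{lem:monic}. By~\eqref{eq:framed}, we have $R[x]/(g)=A\times A'$ for some ring $A'$. Both factors are finitely generated and projective over the principal ideal domain $R$, hence free. The B\'ezoutian matrix of $f$ on $A$ equals that of $g$ on $A$. The latter is a block of an invertible block diagonal matrix, so it is invertible.

It remains to prove symmetry. The B\'ezoutian matrix is the Gram matrix, in the dual basis, of the form $b(\lambda,\mu)=(\lambda\otimes\mu)(\Bez(f))$ on $A^*=\Hom_R(A,R)$. The map $\Theta:A^*\to A$ given by $\Theta(\lambda)=(\lambda\otimes\id)(\Bez(f))$ is bijective by the previous paragraph, and it is $A$-linear by~\eqref{eq:balanced}. Let $\eta=\Theta^{-1}(1)$. Every element of $A^*$ has the form $a\eta$, and $b(a\eta,a'\eta)=(a'\eta)(a)=\eta(aa')$ is symmetric in $a$ and $a'$.
\end{proof}

When $R=k$, let $\beta(f,Z)\in\GW(k)$ be the class of the form $b$, or equivalently of the B\'ezoutian matrix in any basis.

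\begin{corollary}\label{cor:beta}
The assignment $\beta$ is a degree function.
\end{corollary}
\begin{proof}
Additivity is part of Proposition~\ref{prop:nondeg}. Forming the B\'ezoutian matrix commutes with field extension and with specialization of $t$. This gives base change and, by Proposition~\ref{prop:nondeg} and Theorem~\ref{thm:harder}, homotopy invariance. For $f=(ax_1,x_2,\ldots,x_n)$, we have $A=k$ and $\Bez(f)=a$.
\end{proof}

\section{The $\A^1$-degree}\label{sec:degree}
We recall the ingredients in the definition of the degree. First, if $U\to M$ is an \'etale map of smooth $k$-schemes that is an isomorphism over a closed subscheme $Z\subseteq M$, then $U/(U\setminus Z)\to M/(M\setminus Z)$ is an isomorphism of Nisnevich sheaves. This is \textit{excision}. Second, the collapse map
\[
\P^n/\P^{n-1}\to\P^n/(\P^n\setminus0)\cong\A^n/(\A^n\setminus0)\cong\big(\A^1/(\A^1\setminus0)\big)^{\wedge n}
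\]
is an $\A^1$-weak equivalence. For both facts, see~\cite[\S3]{MV}. Third, Morel~\cite{Morel} identifies $\GW(k)$ with the endomorphism ring of the sphere spectrum in the stable motivic homotopy category $\SH(k)$, in such a way that $\gw{a}$ is the stable class of multiplication by $a$ on $\A^1/(\A^1\setminus0)$. See~\cite[\S1]{Hoyois} for this statement over an arbitrary field.

\begin{definition}
Let $(f,Z)$ be a framed scheme over $k$, and let $U\subseteq\A^n$ be the open complement of $V(f)\setminus Z$. The $\A^1$\textit{-degree} $\deg^{\A^1}(f,Z)\in\GW(k)$ is the stable class of
\begin{equation}\label{eq:collapse}
\frac{\P^n}{\P^{n-1}}\longrightarrow\frac{\P^n}{\P^n\setminus Z}\cong\frac{U}{U\setminus Z}\xrightarrow{\ f\ }\frac{\A^n}{\A^n\setminus0}\simeq\frac{\P^n}{\P^{n-1}}.
\end{equation}
\end{definition}

For $Z=\Spec Q_{\mathfrak m}$, this is the local degree $\deg^{\A^1}_{\mathfrak m}(f)$ of~\cite[Definition~11]{KW}. For $Z=V(f)$, it is the global degree $\deg^{\A^1}(f)$, which is the sum of the local degrees by the next proposition. The proposition is standard, and we include the proof for completeness.

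\begin{proposition}\label{prop:deg}
The assignment $\deg^{\A^1}$ is a degree function.
\end{proposition}
\begin{proof}
Suppose that $Z=Z_1\sqcup Z_2$, and let $U_1=U\setminus Z_2$ and $U_2=U\setminus Z_1$. Excision for $U_1\sqcup U_2\to\P^n$ gives
\[
\frac{\P^n}{\P^n\setminus Z}\cong\frac{U_1}{U_1\setminus Z_1}\vee\frac{U_2}{U_2\setminus Z_2}.
\]
The projection to the $i$th summand is the collapse onto $\P^n/(\P^n\setminus Z_i)$. Finite wedges are biproducts in $\SH(k)$, so the stable class of~\eqref{eq:collapse} is the sum of the classes for $Z_1$ and $Z_2$. This proves additivity.

Next, let $(F,Z)$ be a framed scheme over $k[t]$, and let $U\subseteq\A^n\times\A^1$ be the complement of $V(F)\setminus Z$. Since $Z$ is finite over $\A^1$, it is closed in $\P^n\times\A^1$, and it misses $\P^{n-1}\times\A^1$. Therefore
\[
\frac{\P^n\times\A^1}{\P^{n-1}\times\A^1}\longrightarrow\frac{\P^n\times\A^1}{(\P^n\times\A^1)\setminus Z}\cong\frac{U}{U\setminus Z}\xrightarrow{\ F\ }\frac{\A^n}{\A^n\setminus0}
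\]
gives a pointed $\A^1$-homotopy between the maps~\eqref{eq:collapse} for the fibers at $0$ and $1$.

For $f=(ax_1,x_2,\ldots,x_n)$, the map~\eqref{eq:collapse} is conjugate to multiplication by $a$ on the first factor of $(\A^1/(\A^1\setminus0))^{\wedge n}$, so its class is $\gw{a}$. Finally, the map~\eqref{eq:collapse} commutes with field extension. So does Morel's isomorphism, as one sees on the generators $\gw{a}$.
\end{proof}

\section{Calculation rules}\label{sec:rules}
From now on we use only the axioms of Definition~\ref{def:axioms}. Let $D$ be a degree function. An \textit{elementary matrix} is one that differs from the identity in a single off-diagonal entry.

\begin{lemma}\label{lem:rows}
Let $(f,Z)$ be a framed scheme over $k$ with ideal $I$, and let $E$ be a product of elementary matrices over $k[x]$. If $g\equiv Ef\bmod I^2$, then $(g,Z)$ is a framed scheme and $D(g,Z)=D(f,Z)$.
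\end{lemma}
\begin{proof}
Let $E_t$ be the product obtained by multiplying the off-diagonal entry of each factor of $E$ by $t$, and set $F=E_tf+t(g-Ef)$. The matrix $E_t$ is invertible and $F\equiv E_tf\bmod I^2k[t,x]$. By~\eqref{eq:framed}, the pair $(F,Z\times\A^1)$ is a framed scheme over $k[t]$. Its fibers at $0$ and $1$ are $(f,Z)$ and $(g,Z)$.
\end{proof}

\begin{corollary}\label{cor:unit}
Let $(f,Z)$ be a framed scheme over $k$ whose ideal is a maximal ideal $\mathfrak m=(\ell_1,\ldots,\ell_n)$. Then $D(f,Z)=D\big((u\ell_1,\ell_2,\ldots,\ell_n),Z\big)$ for some $u\in k[x]\setminus\mathfrak m$.
\end{corollary}
\begin{proof}
Both $f$ and $\ell$ are bases of the $n$-dimensional vector space $\mathfrak m/\mathfrak m^2$ over $k[x]/\mathfrak m$. By Gaussian elimination, the matrix taking $\ell$ to $f$ has the form $E\cdot\operatorname{diag}(u,1,\ldots,1)$ with $E$ a product of elementary matrices. Lift $u$ and the factors of $E$ to $k[x]$, and apply Lemma~\ref{lem:rows}.
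\end{proof}

In the next proposition, the residue fields of $Z$ need not be separable or simple over $k$.

\begin{proposition}[Euclidean algorithm]\label{prop:reduced}
Let $\delta$ be the difference of two degree functions, and let $(f,Z)$ be a framed scheme over an infinite field $k$. If $Z$ is reduced, then $\delta(f,Z)=0$.
\end{proposition}
\begin{proof}
By additivity, we may assume that the ideal of $Z$ is a maximal ideal $\mathfrak m$. We induct on the least $j\in\{0,\ldots,n\}$ such that $x_{j+1},\ldots,x_n$ are congruent modulo $\mathfrak m$ to constants $c_{j+1},\ldots,c_n\in k$.

If $j=0$, then Corollary~\ref{cor:unit} lets us assume that $f=(a(x_1-c_1),x_2-c_2,\ldots,x_n-c_n)$; we may take $a\in k^\times$, since only the class of $u$ modulo $\mathfrak m$ matters. Replacing each $c_i$ by $tc_i$ gives a homotopy to $(ax_1,x_2,\ldots,x_n)$, so $\delta(f,Z)=0$ by normalization.

Now let $j\geq1$. The ideal $\mathfrak m\cap k[x_1,\ldots,x_{j-1}]$ is maximal, with residue field a finite extension $L$ of $k$. Like every maximal ideal of a polynomial ring in $j-1$ variables over a field, it is generated by $j-1$ elements. Let $\ell_2,\ldots,\ell_n$ be these elements together with the $x_i-c_i$ for $i>j$. They cut out a line
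\[
C=\Spec k[x]/(\ell_2,\ldots,\ell_n)=\Spec L[x_j]
\]
containing $Z$. For nonzero coprime polynomials $p,u\in L[x_j]$, define
\[
[p,u]:=\delta\big((up,\ell_2,\ldots,\ell_n),\,V_C(p)\big),
\]
where $V_C(p)\subseteq C$ is the zero scheme of $p$. Here $up$ is lifted to $k[x]$, and the choice of lift does not matter by Lemma~\ref{lem:rows}. We have $Z=V_C(p)$ for an irreducible $p$, so Corollary~\ref{cor:unit} gives $\delta(f,Z)=[p,u]$ for some $u$. We will show that all of these symbols vanish.

First, we claim that $[w,1]=0$ for every nonzero $w\in L[x_j]$. Let $w$ have degree $e$ and leading coefficient $a$. Choose distinct $b_1,\ldots,b_e\in k$ and put $v=a\prod_i(x_j-b_i)$. The polynomial $(1-t)w+tv$ has leading coefficient $a\in L^\times$, so its zero scheme in $C\times\A^1$ is finite over $k[t]$. Homotopy invariance gives $[w,1]=[v,1]$. The scheme $V_C(v)$ consists of reduced points at which $x_j,\ldots,x_n$ all take values in $k$. Thus $[v,1]=0$ by additivity and the inductive hypothesis.

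Since $V_C(up)=V_C(p)\sqcup V_C(u)$, additivity and the claim give
\begin{equation}\label{eq:reciprocity}
[p,u]+[u,p]=[up,1]=0.
\end{equation}
If $p$ is constant, then $V_C(p)$ is empty and $[p,u]=0$. Otherwise, let $r$ be the remainder of $u$ on division by $p$, which is nonzero and coprime to $p$. As $up\equiv rp\bmod p^2$, Lemma~\ref{lem:rows} and~\eqref{eq:reciprocity} give
\[
[p,u]=[p,r]=-[r,p].
\]
Since $\deg r<\deg p$, induction on $\deg p$ shows that $[p,u]=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
It remains to trade an arbitrary framed scheme for a reduced one.

\begin{theorem}\label{thm:unique}
Any two degree functions are equal.
\end{theorem}
\begin{proof}
Let $\delta$ be their difference, and let $(f,Z)$ be a framed scheme over a field $k$, with ideal $I$. Choose generators $h_1,\ldots,h_r$ of $I^2$. By Lemmas~\ref{lem:monic} and~\ref{lem:rows}, we may assume that $f$ is monic of some degree $d>\max_j\deg h_j$. Let $K=k(T)$ be the field of rational functions in $nr$ indeterminates $T_{ij}$, and set
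\[
g_i=f_i+\sum_{j=1}^rT_{ij}h_j\qquad(1\leq i\leq n).
\]
Then $g$ is monic of degree $d$ over the infinite field $K$, and $g\equiv f\bmod I^2K[x]$. By Lemma~\ref{lem:rows}, the finite $K$-scheme $V(g)$ decomposes as $Z_K\sqcup W$, and additivity gives
\begin{equation}\label{eq:subtract}
\delta(f,Z_K)=\delta(g,Z_K)=\delta(g,V(g))-\delta(g,W).
\end{equation}
We show that both terms on the right vanish.

Choose a monic polynomial $s$ in one variable of degree $d$ with $d$ distinct roots in $K$, and put $g'=(s(x_1),\ldots,s(x_n))$. The map $(1-t)g+tg'$ is monic over $K[t]$, so $\delta(g,V(g))=\delta(g',V(g'))$. This is zero by Proposition~\ref{prop:reduced}, since $V(g')$ is reduced.

The scheme $W$ is reduced as well. A point $w\in W$ lies outside $Z_K$, so some $h_j$ is invertible at $w$. Once $h_j$ is inverted, the equation $g_i=0$ simply expresses $T_{ij}$ in terms of the other variables. The local ring $\mathcal O_{W,w}$ is therefore a localization of the domain
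\[
k[T,x,h_j^{-1}]/(g)\;\cong\;k[x,h_j^{-1}]\,[T_{il}:1\leq i\leq n,\ l\neq j].
\]
Hence $\delta(g,W)=0$, again by Proposition~\ref{prop:reduced}.

By~\eqref{eq:subtract} and base change, the image of $\delta(f,Z)$ in $\GW(K)$ is zero. Lemma~\ref{lem:injective} now gives $\delta(f,Z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:beta} and Proposition~\ref{prop:deg}, both $\beta$ and $\deg^{\A^1}$ are degree functions, so they are equal by Theorem~\ref{thm:unique}. Evaluating them on $(f,\Spec Q_{\mathfrak m})$ gives the local statement, and evaluating them on $(f,\Spec Q)$ gives the global one.
\end{proof}

\section{An example}\label{sec:example}
We close with the characteristic~2 version of an example from \cite[\S7]{BMP}. Its zero is inseparable, so it is not covered by the results of that paper.

\begin{example}
Let $k=\mathbb F_2(c)$ with $c$ transcendental, and let $f=(x_1^2+c,\,x_1x_2)$. The zero scheme $Z$ is a single reduced point with residue field $k(\sqrt c)$. We have
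\[
\det\begin{pmatrix}X_1+Y_1&0\\X_2&Y_1\end{pmatrix}=X_1Y_1+Y_1^2,
\]
so $\Bez(f)=c\,(1\otimes1)+x_1\otimes x_1$. Theorem~\ref{thm:main} gives $\deg^{\A^1}(f)=\gw{c}+\gw{1}$.

We can confirm this with the moves of Section~\ref{sec:rules}. Row operations along $Z$ replace $f$ by $(x_1(x_1^2+c),\,x_2)$. This map has one additional zero, at the origin, of degree $\gw{c}$. A straight line joins it to $(x_1(x_1+1)(x_1+c),\,x_2)$, whose three zeros have degrees $\gw{c}$, $\gw{1+c}$, and $\gw{c(1+c)}$. Subtracting, we find
\[
\deg^{\A^1}(f)=\gw{1+c}+\gw{c(1+c)}=\gw{1}+\gw{c},
\]
by the relation $\gw{a}+\gw{b}=\gw{a+b}+\gw{ab(a+b)}$ in $\GW(k)$.
\end{example}

\end{document}
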